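\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\title[Implosion for Vlasov/Navier-Stokes equations]{Implosion and finite-time blow-up for Vlasov/Navier-Stokes equations with positive density}
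\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We construct smooth solutions of the Vlasov/compressible Navier-Stokes equations which start from an everywhere positive gas density and blow up in finite time. Whenever the Euler equations have a smooth imploding profile for which viscosity and drag are subcritical, a smooth state of the spray can be made to implode at a prescribed point. The gas is changed only in an arbitrarily small ball, at an arbitrarily small cost in mass and energy. The particle distribution is not changed: it may be large, occupy the singular point, and undergo hard-sphere collisions. In three dimensions this covers constant viscosities for all but countably many $\gamma<1+2/\sqrt3$, including $7/5$ and $5/3$, and the inviscid gas for every $\gamma>1$. A second construction, with a linearly growing initial velocity, gives blow-up for the viscosities $\rho^\delta$, $1<\delta\le\gamma$, in every dimension and for every $\gamma>1$. These results replace an integral criterion of Choi which, as we show, does not yield a singular solution.
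\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A spray consists of a cloud of droplets and a gas which exchange momentum by friction. If $f(x,v,t)$ is the distribution of the droplets and $\rho(x,t)$, $u(x,t)$ are the density and velocity of the gas, with $x,v\in\R^d$, a standard model is
\begin{align}\label{main}
\begin{aligned}
&\pa_t f+v\cdot\nabla_xf+\nabla_v\cdot(D(\rho,u-v)f)=Q(f,f),\\
&\pa_t\rho+\nabla_x\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla_x\cdot(\rho u\otimes u)+\nabla_x\rho^\gamma-\nabla_x\cdot\mathbb S=-\int_{\R^d}D(\rho,u-v)f\,dv,
\end{aligned}
\end{align}
with initial data $(f_0,\rho_0,u_0)$. Here $\gamma>1$, $D$ is the drag force, $Q$ accounts for collisions, and
\[
\mathbb S=2\mu(\rho)\mathbb T(u)+\lambda(\rho)(\nabla_x\cdot u)\mathbb I,\qquad \mathbb T(u)=\tfrac12\big(\nabla_xu+(\nabla_xu)^T\big).
\]

Local smooth solutions of systems of this type are constructed in \cite{BD,Ma,CJ}. Their breakdown was first addressed by Choi \cite{Ch}, who followed the virial arguments of \cite{Si,Xin,JWX}. His main theorem concerns $1<\gamma<1+1/d$ and viscosities obeying the Bresch-Desjardins relation
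\begin{equation}\label{BD}
\lambda(\rho)=2\rho\mu'(\rho)-2\mu(\rho).
\end{equation}
It asserts that the life-span is finite if the initial mass, energy and moment of inertia satisfy a certain inequality. Choi and Jung \cite{CJ} combined a condition of the same form with a local existence theory. Neither work exhibits a singular solution. In fact, we show in Lemma \ref{lem_old} that no data satisfy the inequality which the proof in \cite{Ch} needs, while the inequality printed there is satisfied by a global solution.

More is known for the gas alone. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS1,MRRS2} found smooth self-similar imploding solutions of the Euler equations, and used them to prove blow-up for the Navier-Stokes equations with constant viscosity. Further profiles are due to Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG} and to Shao, Wang, Wei and Zhang \cite{SWWZ}. Cao-Labora, G\'omez-Serrano, Shi and Staffilani \cite{CGSS} removed radial symmetry, and Chen, Liu and Zhu \cite{CLZ} treated viscosities $\rho^\delta$ with $\delta$ below a threshold $\delta_*(\gamma)<1/2$. For $\delta>1$, blow-up is known when the density vanishes on an open set \cite{LPZ}. In the other direction, radial solutions with positive density are global for $\mu=\rho$, $\lambda=0$, $d=2,3$ \cite{CZZ}, and for a range of $\delta>1$ and $\gamma$ under \eqref{BD} and Sobolev-type conditions on the data \cite{HL}.

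We prove two blow-up theorems for \eqref{main}. To our knowledge, they give the first solutions with $f\not\equiv0$ and positive initial density which become singular. Theorem \ref{thm1} produces an implosion, with exact rate and profile, from an arbitrary $f_0\in C_c^\infty$ and a gas which is prescribed outside a small ball. No inequality between mass, energy and moment of inertia is needed. In three dimensions the theorem covers the whole viscosity range of \cite{CGSS,CLZ}, now in the presence of colliding particles. Theorem \ref{thm2} treats the superlinear viscosities of \cite{Ch} in all dimensions and with no upper bound on $\gamma$.

The results for the gas cannot be applied directly, because the implosion is stable only up to finitely many modes and the force acting on the particles is unbounded. Our starting observation is that the core has radius $L\simeq(T-t)^{1/r}$ with $r>1$, so a particle of bounded speed has no time to cross it. Thus free transport is subcritical when derivatives are measured at the local scale of the implosion. We turn this into a norm of $f$ which does not increase up to the blow-up time, whatever the size of $f_0$.

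Several tools are borrowed. For the gas we follow the scheme of \cite{MRRS2,BCG,CGSS}: coercivity at high order, a finite-dimensional unstable space, and Brouwer's theorem. The use of the full tensor $\nabla^k$ with angular repulsivity is from \cite{CGSS}, and our global weight is in the spirit of \cite{CCSV}. Exponential velocity weights that decrease in time go back to Ukai \cite{Uk}, and exponential weights are used for the drag in \cite{CJ}. Theorem \ref{thm2} perturbs a pressureless flow, as is done for expanding flows in \cite{Gr,XZ}.

Section \ref{sec_pre} examines the integral criterion, recalls the Euler profiles, and states the main results. These are proved in Section \ref{sec_pf}. Section \ref{sec_ext} records consequences for related problems, and the Appendix contains the local existence theory.

\section{Preliminaries and main results}\label{sec_pre}
We write $\jb y=(1+|y|^2)^{1/2}$, $B_R=B(0,R)$, and
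\[
\alpha:=\frac{\gamma-1}2,\qquad \sigma:=\frac{\sqrt\gamma}{\alpha}\rho^\alpha .
\]
We denote by $\mathfrak S_0(T)$ the class of \cite[Definition 2.1]{Ch}. It consists of the classical solutions on $[0,T]$ for which certain products of $f,\rho,\rho^\gamma,\mu,\lambda$ with polynomials in $|x|,|v|,|u|,|\nabla u|,|D|$ vanish at infinity. The velocity itself may be unbounded.

\subsection{The integral criterion}
Consider the following quantities at $t=0$:
\begin{gather*}
m_\rho=\int\rho_0,\qquad I_\rho=\frac12\int\rho_0|x|^2,\qquad E_k=\frac12\int\rho_0|u_0|^2,\qquad E_i=\frac1{\gamma-1}\int\rho_0^\gamma,\\
E_0=E_k+E_i+\frac12\iint f_0|v|^2,\qquad J_0=\frac12\int\rho_0|x-u_0|^2+E_i+\frac12\iint f_0|x-v|^2 .
\end{gather*}
Let $M_\mu,M_\lambda$ bound the $L^1$ norms of $\mu(\rho),\lambda(\rho)$ for all times, and put
\[
C_2=E_0+\frac{M_\mu}4,\qquad C_3=J_0+\frac{M_\mu/2+dM_\lambda/4}{1-2d\alpha}.
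\]
Let $C_0=c_{d,\gamma}m_\rho^{\gamma+d\alpha}$ be the constant in the bound $E_iI_\rho^{d\alpha}\ge C_0$ of \cite[Lemma 3.3]{Ch}. The hypothesis of \cite[Theorem 2.1]{Ch} is $C_0>C_2C_3$. The proof there arrives at
\[
C_0\big(C_2t^2+O(1+t)\big)^{-d\alpha}\le C_3(1+t)^{-2d\alpha},
\]
so letting $t\to\infty$ gives a contradiction under the different condition $C_0>C_2^{d\alpha}C_3$.

\begin{lemma}\label{lem_old}
Let $1<\gamma<1+1/d$.
\begin{itemize}
\item[(i)] All data satisfy $E_iI_\rho^{d\alpha}\le E_0^{d\alpha}J_0$. Hence $C_0>C_2^{d\alpha}C_3$ is incompatible with $E_iI_\rho^{d\alpha}\ge C_0$.
\item[(ii)] For $\mu=\rho^\gamma$ and \eqref{BD}, there is a solution with $C_0>C_2C_3$ which lies in $\mathfrak S_0(T)$ for every $T$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $K=\frac12\int\rho_0|x-u_0|^2$. Then $\sqrt{I_\rho}\le\sqrt{E_k}+\sqrt K$, and so
\[
E_0J_0\ge(E_k+E_i)(E_i+K)\ge E_i\big(\sqrt{E_k}+\sqrt K\big)^2\ge E_iI_\rho .
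\]
Raise this to the power $d\alpha<1$ and multiply by $J_0^{1-d\alpha}\ge E_i^{1-d\alpha}$.

(ii) Take $f=0$, $\rho=\e a^{-d}(1-|x|^2/a^2)_+^{1/(\gamma-1)}$ and $u=\dot ax/a$. Since $\gamma<2$, this is a classical solution when
\[
\ddot a=\frac{2\gamma\e^{\gamma-1}}{\gamma-1}\,a^{-1-2d\alpha}\Big(1-(2+4d\alpha)\frac{\dot a}a\Big),\qquad a(0)=1,\quad\dot a(0)=0 .
\]
Here $\dot a\ge0$ and $\ddot a\le C$, so $a$ is global. As $\e\to0$ we have $C_2=O(\e^\gamma)$ and $C_3=O(\e)$, whereas $C_0=c\,\e^{\gamma+d\alpha}$ with $d\alpha<1$.
\end{proof}

\subsection{Self-similar profiles}
\begin{definition}\label{def_prof}
A \emph{profile} with exponent $r>1$ is a smooth pair $P=(S,U):\R^d\to\R\times\R^d$ which satisfies, for some $c_P>0$,
\begin{gather}
(r-1)S+(y+U)\cdot\nabla S+\alpha S\nabla\cdot U=0,\qquad (r-1)U+(y+U)\cdot\nabla U+\alpha S\nabla S=0,\label{P1}\\
S\ge c_P\jb y^{1-r},\qquad|\nabla^jP|\le C_j\jb y^{1-r-j}\quad(j\ge0),\label{P2}\\
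1+\min_{|\xi|=1}\xi\cdot(\nabla U)\xi-\alpha|\nabla S|\ge c_P.\label{P3}
\end{gather}
We set $q:=(r-1)/\alpha$.
\end{definition}
For radial $P$, \eqref{P3} is the conjunction of the radial and angular repulsivity conditions of \cite{CGSS}. Let
\[
q_*:=\frac2{(1+\sqrt\alpha)^2}\quad\text{if }\gamma<\frac53,\qquad q_*:=\frac{3-\sqrt3}{1+\sqrt3\,\alpha}\quad\text{if }\gamma\ge\frac53 .
\]
We quote the following existence results.
\begin{itemize}
\item[{\bf(E1)}] For $d=3$ and every $\gamma>1$ there is a profile with $q<q_*$; see \cite[Theorem 1.1]{BCG} and \cite[Section 1.3]{CGSS}.
\item[{\bf(E2)}] There is an at most countable set $\mathcal J$, containing neither $7/5$ nor $5/3$, such that for $d=3$ and $\gamma\in(1,1+2/\sqrt3)\setminus\mathcal J$ there are profiles with $q<q_*$ arbitrarily close to $q_*$; see \cite{MRRS1,BCG,CGSS,SWWZ} and the summary in \cite[Section 1 and Appendix B]{CLZ}.
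\item[{\bf(E3)}] For $d=8$ and $\gamma=2$ there is a profile with $2<r<5(\sqrt2-1)$; see \cite{MRRS1} and, for \eqref{P3}, \cite{CGSS2}.
\end{itemize}
The construction behind {\bf(E3)} uses a non-degeneracy condition which is checked numerically in \cite{MRRS1}. Only our eight-dimensional examples depend on it.

\subsection{Main results}
We use the following structural hypotheses.
\begin{itemize}
\item[{\bf(H1)}] $D(\rho,w)=h(\rho)w$, where $0\le h\in C^\infty(0,\infty)$ and, for some $\theta\ge0$, $\rho^j|h^{(j)}(\rho)|\le C_j(1+\rho)^\theta$ for all $j\ge0$.
\item[{\bf(H2)}] $Q=Q^+-Q^-$, where
\[
Q^+(g_1,g_2)=\int_{\R^d\times\mathbb S^{d-1}}\mathsf B\,g_1(v')g_2(v_*')\,dv_*d\varsigma,\qquad Q^-(g_1,g_2)=g_1(v)\int_{\R^d\times\mathbb S^{d-1}}\mathsf B\,g_2(v_*)\,dv_*d\varsigma
\]
and $v',v_*'=\frac12(v+v_*\pm|v-v_*|\varsigma)$. The kernel depends only on $|v-v_*|$ and $(v-v_*)\cdot\varsigma$, and $0\le\mathsf B\le C\jb{v-v_*}$.
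\item[{\bf(H3)}] Either $\mu=\lambda=0$, or $\mu,\lambda\in C^\infty(0,\infty)$ and, for some $c>0$ and $\delta\in\R$,
\[
\mu>0,\quad 2\mu+\lambda\ge c\mu,\quad\rho^j\big(|\mu^{(j)}|+|\lambda^{(j)}|\big)\le C_j\mu\ \ (j\ge0),\quad\mu(\rho)\le C\rho^\delta\ \ (\rho\ge1).
\]
In the inviscid case any $\delta\in\R$ may be used.
\end{itemize}
The drag laws $u-v$ and $\rho(u-v)$ have $\theta=0$ and $\theta=1$. Hypothesis {\bf(H2)} includes $Q=0$ and hard spheres. Hypothesis {\bf(H3)} includes constant and power-law viscosities, and does not require \eqref{BD}.

\begin{definition}
A \emph{background state} consists of $0\le f_0\in C_c^\infty(\R^{2d})$, $u_*\in C_c^\infty(\R^d)$ and a smooth $\rho_*>0$ of one of two types:
\begin{itemize}
\item[{\bf(B1)}] $\rho_*$ is constant outside a compact set;
\item[{\bf(B2)}] $\rho_*\le Ce^{-c|x|}$ and $|\nabla^j\rho_*|\le C_j\rho_*$ for all $j$. In this case we also require $\mu(\rho)\le C\rho$ for $\rho\le1$.
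\end{itemize}
\end{definition}

\begin{theorem}\label{thm1}
Let $d\ge3$, let $P$ be a profile with $\gamma q<d$, and assume {\bf(H1)}--{\bf(H3)} with
\begin{equation}\label{sub}
\theta q<1,\qquad\delta<1+\frac{r-2}q .
\end{equation}
Fix a background state, $x_0\in\R^d$ and $\e\in(0,1]$. For every sufficiently small $T>0$ there is a smooth solution of \eqref{main} on $[0,T)$, with $f\ge0$, $\rho>0$ and $f|_{t=0}=f_0$, which has the following properties.
\begin{itemize}
\item[(i)] $(\rho_0,u_0)=(\rho_*,u_*)$ outside $B(x_0,\e)$ and, with $C$ independent of $\e$ and $T$,
\[
\int_{B(x_0,\e)}\big(\rho_0+\rho_0|u_0|^2+\rho_0^\gamma\big)\,dx\le C\e^{d-\gamma q}.
\]
\item[(ii)] Let $L(t)=(r(T-t))^{1/r}$. For some $\eta>0$ and all $|y|\le\e/(2L)$,
\[
\big|L^{r-1}(\sigma,u)(x_0+Ly,t)-P(y)\big|\le CL^\eta\jb y^{1-r+\eta}.
\]
In particular $\rho(x_0,t)\simeq(T-t)^{-q/r}$ as $t\to T$, and the life-span is exactly $T$.
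\item[(iii)] In case {\bf(B1)}, $\rho$ has a positive lower bound on $\R^d\times[0,T)$. In case {\bf(B2)}, the solution has finite mass, energy and moment of inertia, and lies in $\mathfrak S_0(T')$ for all $T'<T$.
\end{itemize}
\end{theorem}

\begin{remark}
The solution is unique in the weighted Sobolev class of Lemma \ref{lem_loc}. In case {\bf(B2)}, the quantities $m_\rho,I_\rho,E_0,J_0$ tend to those of the background state as $\e\to0$. Thus blow-up occurs arbitrarily near every set of values which they take on background states.
\end{remark}

\begin{theorem}\label{thm2}
Let $d\ge1$, $\gamma>1$, $Q=0$, and let $D$ be any smooth map on $(0,\infty)\times\R^d$. Assume {\bf(H3)}, and that $\mu(\rho)\simeq\rho^{\delta_0}$ on $(0,1]$ for some $\delta_0\in(1,\gamma]$. Let $R>0$, $0\le f_0\in C_c^\infty(B_R\times\R^d)$, and let $\rho_*>0$ and $u_*$ be smooth on $\R^d$. For every sufficiently small $T>0$ there is a smooth solution of \eqref{main} on $[0,T)$, with $f\ge0$, $\rho>0$ and $f|_{t=0}=f_0$, which has the following properties.
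\begin{itemize}
\item[(i)] $(\rho_0,u_0)=(\rho_*,u_*)$ in $B_R$, $\rho_0$ is a Schwartz function, and $\nabla u_0$ is bounded.
\item[(ii)] The solution lies in $\mathfrak S_0(T')$ for all $T'<T$.
\item[(iii)] For every $|x|>R+1$, as $t\to T$,
\[
\rho(x,t)\to0,\qquad(T-t)u(x,t)\to-(|x|-R-1)\frac x{|x|}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm2} applies to finite sums $\mu=\sum c_k\rho^{n_k}$, $c_k>0$, $1<n_k\le\gamma$, with \eqref{BD}. The restrictions $\gamma<1+1/d$, $\gamma<1+2/d$ and $\delta>\gamma-1/d$ of \cite[Theorems 2.1 and 2.2]{Ch} are absent. This singularity is caused by thin gas arriving from infinity. The mass, energy and moment of inertia are finite, but $u_0$ grows linearly.
\end{remark}

The known profiles make Theorem \ref{thm1} explicit. Put
\[
\delta_*(\gamma):=\frac{(1-\sqrt\alpha)^2}2\quad\text{if }\gamma<\frac53,\qquad\delta_*(\gamma):=\frac{(2-\sqrt3)(1-\sqrt3\,\alpha)}{3-\sqrt3}\quad\text{if }\gamma\ge\frac53 .
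\]
This is the threshold of \cite{CLZ}. It is positive for $\gamma<1+2/\sqrt3$.

\begin{corollary}\label{cor}
Under {\bf(H1)}--{\bf(H3)}, the conclusions of Theorem \ref{thm1} hold, for a suitable profile, in each of the following cases:
\begin{itemize}
\item[(a)] $d=3$, $\gamma\in(1,1+2/\sqrt3)\setminus\mathcal J$ and $\delta<\delta_*(\gamma)$; in particular, for constant viscosities;
\item[(b)] $d=3$, $\gamma>1$ and $\mu=\lambda=0$;
\item[(c)] $d=8$, $\gamma=2$, $\theta=0$ and $\delta\le1$; in particular, for $\mu=\rho$ and $\lambda=0$.
\end{itemize}
In {\rm(a)} and {\rm(b)} we assume either $\theta\le1/2$, or $\theta\le1$ and $\gamma\ge7-4\sqrt2=1.343\ldots$
\end{corollary}

\begin{remark}
For $\gamma=7/5$ and $\gamma=5/3$, both $D=u-v$ and $D=\rho(u-v)$ are covered. We do not claim that the singular data form an open set. We also make no claim for $\mu=\rho$ in dimension $d\le3$, where \cite{CZZ} is an obstruction in the radial case.
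\end{remark}

\section{Finite-time blow-up of classical solutions}\label{sec_pf}
We begin with the estimates needed for Theorem \ref{thm1}. Take $x_0=0$. Constants may depend on $\e$, $P$ and the background state, but not on $t$ or $T$. We always assume that $L_0:=L(0)\le1$ is small. By \eqref{sub} we can fix $\kappa$ and $\eta$ with
\begin{equation}\label{kappa}
0<2\kappa\le\min\{r-1,\ 1-\theta q,\ r-2+q(1-\delta)\},\qquad\eta:=\kappa/4 .
\end{equation}

\medskip
\noindent$\bullet$ \emph{The perturbation.} For $Z=(\sigma,u)$ and $Z'=(\sigma',u')$ let
\[
\cB(Z,Z')=\sum_iA_i(Z)\pa_iZ':=\big(u\cdot\nabla\sigma'+\alpha\sigma\nabla\cdot u',\ u\cdot\nabla u'+\alpha\sigma\nabla\sigma'\big).
\]
The $A_i(Z)$ are symmetric and linear in $Z$, and $\|\sum\xi_iA_i(Z)\|\le(|u|+\alpha|\sigma|)|\xi|$. The gas equations read
\[
\pa_tZ+\cB(Z,Z)=(0,\cV+\cG),\qquad\cV:=\rho^{-1}\nabla\cdot\mathbb S,\qquad\cG:=\frac{h(\rho)}\rho\int(v-u)f\,dv .
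\]
Since $\dot L=-L^{1-r}$, \eqref{P1} says that $\bar Z=L^{1-r}P(x/L)$ solves $\pa_t\bar Z+\cB(\bar Z,\bar Z)=0$. Take $\chi\in C_c^\infty(B_\e;[0,1])$ equal to $1$ on $B_{\e/2}$, and put
\[
Z_a=(\sigma_a,u_a):=\chi\bar Z+(1-\chi)(\sigma_*,u_*),\qquad Y=(\tilde\sigma,\tilde u):=Z-Z_a .
\]
Then
\begin{equation}\label{eqY}
\pa_tY+\cB(Z_a,Y)+\cB(Y,Z_a)=F,
\end{equation}
with $F=-\cB(Y,Y)+\cR+(0,\cV+\cG)$ and $\cR=-\pa_tZ_a-\cB(Z_a,Z_a)$. Let $m:=\rho_*^\alpha$. The residual $\cR$ vanishes on $B_{\e/2}$, and by \eqref{P2}, $\cR/m$ is bounded in each $H^j$.

The self-similar variables are $y=x/L$ and $s=\log(L_0/L)$, so that $ds=L^{-r}dt$. For $|y|\le\e/(2L)$, the function $V(y,s):=L^{r-1}Y(Ly,t)$ satisfies
\begin{equation}\label{eqV}
\pa_sV+(r-1)V+y\cdot\nabla V+\cB(P,V)+\cB(V,P)=N,\qquad N:=L^{2r-1}F(Ly,t).
\end{equation}

\medskip
\noindent$\bullet$ \emph{Weights.} Let $\psi$ be smooth and radially nondecreasing, equal to $|x|^2$ on $B_2$ and constant outside $B_3$. With $A\ge1$ to be fixed in Lemma \ref{lem_lin}, define
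\[
\La:=(L^2+\psi)^{1/2},\qquad z:=\La/L,\qquad\Phi:=AL+\La,\qquad\omega:=L^{-r}/z .
\]
Then $L\le\La\le C$ and $|\nabla^j\La|\le C_j\La^{1-j}$, and
\begin{gather}
\La^{-r}=\omega z^{1-r},\qquad\pa_t\log\La=-\frac\omega z,\qquad-\pa_t\log\Phi\ge\frac{AL^{-r}}{A+z}\ge\frac\omega2,\label{wt}\\
\sigma_a\simeq m\La^{1-r},\qquad|\nabla^jZ_a|\le C_jm\La^{1-r-j},\qquad|\nabla^jm|\le C_jm\le C_j'.\label{Za}
\end{gather}
Let $\nabla^j$ be the tensor of all ordered derivatives $\pa_I=\pa_{i_1}\cdots\pa_{i_j}$. For an integer $k$ set
\[
W_j:=m^{-2}\Phi^{2j+2}\La^{2r-4-2\eta-d},\qquad e_j:=W_j|\nabla^jY|^2,\qquad\cE=\|Y\|_\cE^2:=\int(e_0+e_k)\,dx,
\]
and let $(\cdot,\cdot)_\cE$ be the corresponding inner product.

We localize at the scale $\La$. Fix $c_0>0$ so small that $\La\simeq\La(x)$ on $B^x:=B(x,c_0\La(x))$, and put
\[
[g]_j(x):=\|g(x+c_0\La(x)\,\cdot)\|_{H^j(B_1)} .
\]
A weight $w>0$ is \emph{slow} if $w\simeq w(x)$ on $B^x$. Products of powers of $m,\La,\Phi$ are slow. For slow $w$, Fubini's theorem and interpolation on $B_1$ give
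\begin{gather}
\int w[g]_j^2\simeq\sum_{i\le j}\int w\La^{2i}|\nabla^ig|^2,\qquad\sup_xw\La^d[g]_j^2\le C\int w[g]_j^2,\label{loc1}\\
\int w[g]_{k-1}^2\le\epsilon\int w\La^{2k}|\nabla^kg|^2+C_\epsilon\int w|g|^2\qquad(\epsilon>0).\label{loc2}
\end{gather}
The usual Sobolev, product, commutator and composition inequalities on $B_1$ apply to $[\,\cdot\,]_j$. The first three remain valid when one function takes values in a Hilbert space. In particular, for fixed $R$ and small $T$,
\begin{equation}\label{ptw}
[Y]_k\le Cm\La^{1-r+\eta}\cE^{1/2},\qquad\|V\|_{H^k(B_R)}\le C_RL^\eta\cE^{1/2}.
\end{equation}
The second inequality can be reversed if $V$ is supported in $B_R$.

Our first lemma is linear. In it, $\eta$ is a free parameter and $F$ is arbitrary.

\begin{lemma}\label{lem_lin}
There are $A$ and $k_0$ with the following property. For $k\ge k_0$ and $\eta\in(0,1]$ there are $R$ and $C$ such that, for small $T$, solutions of \eqref{eqY} with $Y/m\in C^1_tH^{k+1}_x$ satisfy
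\[
\frac{d\cE}{dt}+\frac12\int\omega(e_0+e_k)\le CL^{-r-2\eta}\|V\|_{L^2(B_R)}^2+2(Y,F)_\cE .
\]
\end{lemma}
\begin{proof}
We omit $F$, whose contribution is the last term. Until the final paragraph, $C$ is independent of $k$ and $\eta$. By \eqref{wt}, $\pa_t\log W_0\le(-1+C/z)\omega$, and $|\nabla\log W_0|\le C/\La$. Symmetry of the $A_i$ and \eqref{Za} give
\begin{equation}\label{e0}
\frac d{dt}\int e_0\le\int\big(-1+Cz^{-1}+Cz^{1-r}\big)\omega e_0 .
\end{equation}
For $I=(i_1,\dots,i_k)$ we have
\[
\pa_t\pa_IY+\cB(Z_a,\pa_IY)+\cB(\pa_IY,Z_a)+\sum_{l=1}^k\cB(\pa_{i_l}Z_a,\pa_{I\setminus i_l}Y)=O_k\Big(\sum_{j<k}\La^{j-k-r}|\nabla^jY|\Big).
\]
Multiply by $\pa_IY$ and sum over $I$. The sum over $l$ contributes $k$ times the sum, over all $X=(X_0,X_1,\dots,X_d)=\pa_{I'}Y$ with $|I'|=k-1$, of
\[
\sum_{i,j=1}^d\Big(\pa_iu_{a,j}\,\pa_iX\cdot\pa_jX+\alpha\,\pa_i\sigma_a\big(\pa_iX_0\,\pa_jX_j+\pa_iX_j\,\pa_jX_0\big)\Big).
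\]
We use the identity $\pa_iX_0\pa_jX_j-\pa_jX_0\pa_iX_j=\pa_i(X_0\pa_jX_j)-\pa_j(X_0\pa_iX_j)$. After integration against $W_k$, it lets us replace $\pa_iX_0\pa_jX_j$ by $\pa_jX_0\pa_iX_j$, with an error $C_k\int\La^{-r}(e_{k-1}e_k)^{1/2}$. The resulting expression is at least $(\min_{|\xi|=1}\xi\cdot(\nabla u_a)\xi-\alpha|\nabla\sigma_a|)|\nabla X|^2$. Since $W_k=\Phi^{2k}W_0$, we obtain
\begin{equation}\label{ek}
\frac d{dt}\int e_k\le\int(-2k\Gamma+C\omega)e_k+C_k\sum_{j<k}\int\La^{-r}(e_je_k)^{1/2},
\end{equation}
where
\[
\Gamma:=-\pa_t\log\Phi-(|u_a|+\alpha\sigma_a)\frac{|\nabla\La|}\Phi+\min_{|\xi|=1}\xi\cdot(\nabla u_a)\xi-\alpha|\nabla\sigma_a| .
\]

The last three terms of $\Gamma$ are $O(\omega z^{1-r})$, uniformly in $A$. By \eqref{wt}, there is $z_1$ independent of $A$ such that $\Gamma\ge\omega/4$ for $z\ge z_1$. If $z\le z_1$ and $T$ is small, then $Z_a=\bar Z$, and \eqref{wt} and \eqref{P3} give
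\[
L^r\Gamma\ge\frac A{A+z_1}-\frac CA-1+c_P .
\]
Fix $A$ so that the right side exceeds $c_P/2$. Then $\Gamma\ge c\,\omega$ everywhere. Choose $k_0$ so that $-2k_0\Gamma+C\omega\le-2\omega$.

By Young's inequality, \eqref{loc2} with $w=\La^{-r}W_0$, and $\La^{-r}\le\omega$, the last term of \eqref{ek} is at most $\int\omega e_k+C_k\int z^{1-r}\omega e_0$. Now add \eqref{e0}. For large $R$, the total coefficient of $\omega e_0$ is at most $-1/2$ where $z\ge R$. Finally, $\int_{z\le R}\omega e_0\le C_RL^{-r-2\eta}\|V\|^2_{L^2(B_R)}$.
\end{proof}

From now on $\eta=\kappa/4$, and we fix
\[
k\ge\max\{k_0+2,\ d+8,\ d/(2\eta)\}.
\]
We also fix $R\ge\sup(|U|+\alpha S)$ so large that Lemma \ref{lem_lin} holds for both pairs of parameters $(k,\eta)$ and $(k-2,1)$. Let $\mathcal X:=H^{k-2}(B_R)$.

\begin{lemma}\label{lem_semi}
Equation \eqref{eqV} on $B_R$ with $N=0$ defines a strongly continuous semigroup $\cT(s)$ on $\mathcal X$, and smooth solutions of \eqref{eqV} obey Duhamel's formula. There are $\beta\in(\eta,2\eta)$, $c>0$ and a finite-rank projection $\Pi$ commuting with $\cT$ such that
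\[
\|e^{\beta s}\cT(s)(1-\Pi)\|\le Ce^{-cs},\qquad e^{\beta s}\cT(s)|_{\Pi\mathcal X}=e^{s\mathsf A},\qquad\mathsf A\xi\cdot\xi\ge c|\xi|^2
\]
for a suitable inner product on $\Pi\mathcal X$.
\end{lemma}
\begin{proof}
The boundary matrix $R+\sum(y_i/R)A_i(P)$ is nonnegative on $\pa B_R$. Hence solutions of \eqref{eqV} satisfy
\begin{equation}\label{L2}
\frac d{ds}\|V\|_{L^2(B_R)}\le C\|V\|_{L^2(B_R)}+\|N\|_{L^2(B_R)},
\end{equation}
and are determined by their data in $B_R$. Fix one small $T$. Given $V_0\in\mathcal X$, extend it boundedly to a function supported in $B_{2R}$, solve the linear symmetric hyperbolic system \eqref{eqY} with $F=0$, and restrict $V$ to $B_R$. This defines $\cT(s)V_0$. Since \eqref{eqV} is autonomous, uniqueness gives the semigroup law and Duhamel's formula.

Apply Lemma \ref{lem_lin} and \eqref{ptw} with the parameters $(k-2,1)$, first for smooth data. Together with \eqref{L2} they give
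\[
\|\cT(s)V_0\|_{\mathcal X}\le Ce^{-s}\|V_0\|_{\mathcal X}+C_s\|V_0\|_{L^2(B_R)} .
\]
The embedding $\mathcal X\subset L^2(B_R)$ is compact. By Hennion's theorem \cite{He}, such an inequality for all $s\in\mathbb N$ bounds the essential spectral radius of $\cT(1)$ by $e^{-1}$. As $2\eta<1$, the spectrum of modulus at least $e^{-2\eta}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Choose $\beta\in(\eta,2\eta)$ so that none has modulus $e^{-\beta}$, and let $\Pi$ be the Riesz projection onto those of larger modulus. The decay on $\ker\Pi$ follows from the spectral radius formula. The eigenvalues of $\mathsf A$ have positive real parts, so the Lyapunov inner product $\int_0^\infty(e^{-s\mathsf A}\xi,e^{-s\mathsf A}\xi')_{\mathcal X}\,ds$ has the last property.
\end{proof}

We turn to the particles. Let
\[
\ell(t):=1+L^{\kappa/2},\qquad M(v,t):=\exp\big(\ell(t)\jb v^{3/2}\big),\qquad|g|_i:=\|\jb v^{i/2}Mg\|_{L^2_v}.
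\]

\begin{lemma}\label{lem_Q}
We have
\begin{align*}
\Big|\int Q^-(g_1,g_2)g_3M^2dv\Big|&\le C|g_1|_1|g_2|_0|g_3|_1,\\
\Big|\int Q^+(g_1,g_2)g_3M^2dv\Big|&\le C\big(|g_1|_1|g_2|_0+|g_1|_0|g_2|_1\big)|g_3|_1 .
\end{align*}
\end{lemma}
\begin{proof}
The first bound follows from $\mathsf B\le C\jb v\jb{v_*}$. The second integral equals
\[
\iiint\mathsf B\,g_1(v)g_2(v_*)(M^2g_3)(v')\,d\varsigma\,dv\,dv_* .
\]
Since $v'$ is symmetric in $v$ and $v_*$, it suffices to treat the region $|v_*|\le|v|$. There $\mathsf B\le C\jb v$. Moreover $\jb{v'}^2\le\jb v^2+\jb{v_*}^2$ and $(\jb v^2+\jb{v_*}^2)^{3/4}\le\jb v^{3/2}+\frac34\jb{v_*}^{3/2}$. The function $\xi^{-1/2}\exp(\ell\xi^{3/2})$ increases on $[1,\infty)$, so
\[
\jb{v'}^{-1/2}M(v')\le\jb v^{-1/2}M(v)M(v_*)^{3/4}.
\]
With $G_i=\jb v^{1/2}M|g_i|$, the integrand is therefore at most $CG_1(v)G_3(v')(M^{3/4}|g_2|)(v_*)$. Since $\int M^{3/4}|g_2|\le C|g_2|_0$, it remains to prove that
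\begin{equation}\label{gain}
\iint G_1(v)G_3(v')\,dv\,d\varsigma\le C\|G_1\|_{L^2}\|G_3\|_{L^2}
\end{equation}
for fixed $v_*$. By translation, take $v_*=0$. We use the classical change of variables $v\mapsto v'$, as in \cite{ADVW}. It is injective off a ray and has Jacobian $2^{-d}J$, where
\[
J=1+\frac{v\cdot\varsigma}{|v|}=2\Big(\frac{v'\cdot\varsigma}{|v'|}\Big)^2 .
\]
By the Cauchy-Schwarz inequality, the square of the left side of \eqref{gain} is at most
\[
C\iint G_1(v)^2J^{-3/4}\,d\varsigma\,dv\ \iint G_3(v')^2J^{-1/4}\,d\varsigma\,dv' .
\]
Use the first formula for $J$ in the first factor and the second formula in the second. Both integrals over the sphere converge because $d\ge3$.
\end{proof}

For multi-indices $a,b$ write $f_{ab}=\pa_x^a\pa_v^bf$. Put $w_*:=(m\rho_*)^{-2}$,
\[
p_{ab}:=2|a|+2\eta(|b|+1)-d,\qquad p_{ab}^+:=\max\{p_{ab},0\},
\]
and define
\[
\cF:=\sum_{|a|+|b|\le k}\int w_*\La^{p_{ab}^+}|f_{ab}|_0^2\,dx,\qquad\cD:=\sum_{|a|+|b|\le k}\int w_*\La^{p_{ab}^+}|f_{ab}|_1^2\,dx .
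\]
The exponents $p^+_{ab}$ are nonnegative. Hence the weights decrease in time, and $\cF(0)\le K_0$ with $K_0$ independent of $T$. On the other hand,
\begin{equation}\label{hardy}
\text{replacing $p_{ab}^+$ by $p_{ab}$ changes $\cF$ and $\cD$ by bounded factors only.}
\end{equation}
Indeed, $\La^{p^+}\le C\La^p$. Conversely, for $-d<p<0$ we have $\nabla\cdot(x\La^p)\ge(d+p)\La^p$ on $B_2$. With a cut-off, this yields the Hardy inequality
\[
\int w_*\La^pg^2\le C\int w_*\big(\La^{p+2}|\nabla g|^2+g^2\big).
\]
If $p_{ab}<0$, then $|a|+|b|<k$, because $2\eta k\ge d$. So \eqref{hardy} follows by downward induction on $|a|$.

In the next two lemmas we consider a regular solution, in the sense of the Appendix, such that
\begin{equation}\label{boot}
\cE\le\e_0^2,\qquad\cF\le K_0+1 .
\end{equation}
Here $\e_0$ is small and independent of $T$. By \eqref{Za}, \eqref{ptw}, {\bf(H1)}, {\bf(H3)} and composition,
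\begin{equation}\label{coef}
\begin{gathered}
\rho\simeq\rho_*\La^{-q},\qquad[Z]_k\le Cm\La^{1-r},\qquad[1/\rho]_k\le C/\rho,\\
[h(\rho)]_k\le C\La^{-\theta q},\qquad[\mu(\rho)]_k+[\lambda(\rho)]_k\le C\mu(\rho).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem_kin}
If \eqref{boot} holds and $T$ is small, then $\cF$ is nonincreasing.
\end{lemma}
\begin{proof}
Write $D=hu-hv$. Differentiating the kinetic equation gives
\begin{align*}
(\pa_t+v\cdot\nabla_x+D\cdot\nabla_v)f_{ab}={}&-\sum_ib_if_{a+\mathbf e_i,b-\mathbf e_i}-[\pa_x^a,D]\cdot\nabla_vf_{0b}\\
&+(d+|b|)\pa_x^a(hf_{0b})+\pa_x^a\pa_v^bQ(f,f).
\end{align*}
Multiply by $2\mathsf Wf_{ab}$, where $\mathsf W=w_*\La^{p_{ab}^+}M^2$, and integrate. We have $\pa_t\La\le0$, $h\ge0$, $\nabla_v\cdot D\le0$ and $2\dot\ell=-\kappa L^{\kappa/2-r}$. Hence
\[
(\pa_t+v\cdot\nabla_x+D\cdot\nabla_v)\log\mathsf W+\nabla_v\cdot D\le-\kappa L^{\kappa/2-r}\jb v^{3/2}+C\big(L^{-1}+L^{1-r-\theta q}\big)\jb v .
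\]
By \eqref{hardy}, we may use the exponents $p_{ab}$ to estimate the four source terms.

The first trades a $v$-derivative for an $x$-derivative. This costs a factor $\La^{\eta-1}$, so the term contributes at most $CL^{-1}\cD$.

For the second, \eqref{coef} gives $[hu]_k+[h]_k\le C\La^{1-r-\theta q}$. Each term of the commutator has at least one derivative on $D$. We use the product rule $H^{k-1}\times H^{|a|-1}\to H^{|a|-1}$ on the balls $B^x$, where the second factor $\nabla_vf_{0b}$ takes values in the space with norm $|\cdot|_1$. At most $k$ derivatives of $f$ occur, and the extra $v$-derivative costs $\La^{-\eta}$. The contribution is at most $CL^{1-r-\theta q-\eta}\cD$. In the same way, the third term contributes at most $CL^{-\theta q}\cD$.

Since $Q$ commutes with translations in $v$, the fourth term is a linear combination of terms $Q(f_{a'b'},f_{a''b''})$ with $a'+a''=a$ and $b'+b''=b$. One argument, say $f_{a'b'}$, has order at most $k/2$. Sobolev's inequality, \eqref{loc1} and $w_*\ge c$ give
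\[
\La^{|a'|+\eta|b'|}|f_{a'b'}|_0\le CL^{-\eta}\cF^{1/2},\qquad\La^{|a'|+\eta|b'|}|f_{a'b'}|_1\le CL^{-\eta}\cD^{1/2}.
\]
As $p_{ab}=2|a'|+2\eta|b'|+p_{a''b''}$, Lemma \ref{lem_Q} bounds the contribution by $CL^{-\eta}\cF^{1/2}\cD$.

By \eqref{kappa} and \eqref{boot}, we conclude that
\[
\frac{d\cF}{dt}\le\big(-\kappa L^{\kappa/2-r}+CL^{\kappa-r}\big)\cD\le0 .\qedhere
\]
\end{proof}

For the viscous term we write
\[
\cV=\cP u+\rho^{-1}\big(2\mathbb T(u)\nabla\mu+(\nabla\cdot u)\nabla\lambda\big),\qquad\cP:=a_1\Delta+a_2\nabla\nabla\cdot,\quad a_1=\frac\mu\rho,\quad a_2=\frac{\mu+\lambda}\rho .
\]
If a weight $w$ satisfies $|\nabla(wa_1)|+|\nabla(wa_2)|\le\varpi wa_1$ for some function $\varpi$, then
\begin{equation}\label{gard}
\int w\,\varphi\cdot\cP\varphi\le-c\int wa_1|\nabla\varphi|^2+C\int\varpi^2wa_1|\varphi|^2 .
\end{equation}
To see this, integrate by parts and use $a_2\ge-(1-c)a_1$ with $0<c\le1$. Two further integrations by parts replace $\int wa_1(\nabla\cdot\varphi)^2$ by $\sum_{i,j}\int wa_1\pa_i\varphi_j\pa_j\varphi_i$, which is at most $\int wa_1|\nabla\varphi|^2$. All errors are bounded by $C\int\varpi wa_1|\varphi||\nabla\varphi|$.

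\begin{lemma}\label{lem_gas}
If \eqref{boot} holds and $\e_0$, $T$ are small, then
\[
\frac{d\cE}{dt}\le CL^{-r}\Big(L^{-2\eta}\|V\|^2_{L^2(B_R)}+L^{2\eta}\Big),\qquad\|N\|_{\mathcal X}\le CL^{2\eta}.
\]
\end{lemma}
\begin{proof}
We estimate $(Y,F)_\cE$ in Lemma \ref{lem_lin}. First, $\|\cR\|_\cE\le C$. Next, integration by parts in the top-order term and the commutator estimate on each $B^x$ give
\[
|(Y,\cB(Y,Y))_\cE|\le C\int W_0\La^{-1}[Y]_k^3\le C\e_0\int\omega(e_0+e_k).
\]
This is absorbed when $\e_0$ is small.

For the drag, let $\mathsf n=\int(1,v)f\,dv$. By \eqref{coef}, $[\cG]_k\le C\rho_*^{-1}\La^{1-r-\theta q}[\mathsf n]_k$. Hence \eqref{hardy} and \eqref{kappa} give
\begin{equation}\label{drag}
\|\cG\|_\cE^2\le CL^{-2\theta q-4\eta}\int w_*\La^{2\eta-d}[\mathsf n]_k^2\le CL^{-2}\cF\le CL^{2(\kappa-r)}.
\end{equation}

In the viscous case, $\nu:=a_1\La^{-2}$ is a slow weight. On $B_1$ we have $\nu\le C\La^{q(1-\delta)-2}$. Outside $B_1$ we have $\nu\le C$, by {\bf(B1)} or {\bf(B2)}. Thus
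\begin{equation}\label{nu}
\nu\le CL^{\kappa-r},\qquad[\cV]_{k-2}\le C\nu[u]_k .
\end{equation}
Let $H=[\tilde u]_k+[u_a]_{k+1}$. For $|I'|=k-1$, the product and commutator estimates give
\[
\pa_{I'}\cV=\cP\pa_{I'}\tilde u+\mathsf R_{I'},\qquad\La^{k-1}[\mathsf R_{I'}]_0\le C\nu H .
\]
Only $k$ derivatives of $\rho$ occur here. For $I=(i,I')$ it follows that
\[
\pa_I\cV=\cP\pa_I\tilde u+O\big(\nu\La|\nabla^{k+1}\tilde u|\big)+\pa_i\mathsf R_{I'} .
\]
Pair this with $W_k\pa_I\tilde u$. Use \eqref{gard} with $\varpi=C/\La$ in the first term, and integrate by parts in the last. The term of order zero is controlled by \eqref{nu}. With $\cH=\int a_1W_k|\nabla^{k+1}\tilde u|^2$, we get
\[
(Y,(0,\cV))_\cE\le-c\cH+C\cH^{1/2}\Big(\int\nu W_0H^2\Big)^{1/2}+C\int\nu W_0H^2\le CL^{\kappa-r}\int W_0H^2 .
\]
Since $u_a$ is supported in a fixed ball, $\int W_0H^2\le C\cE+C\int_{|x|\le C}\La^{-2\eta-d}\le CL^{-2\eta}$. As $\kappa=4\eta$, the first claim follows.

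On $B_R$ we have $N=-\cB(V,V)+L^{2r-1}(0,\cV+\cG)(Ly,t)$. By \eqref{ptw}, the first term is $O(L^{2\eta})$ in $\mathcal X$. By \eqref{nu}, the viscous term is $O(L^\kappa)$. So is the drag term, by \eqref{drag} and \eqref{ptw} applied to $\cG$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Restrictions of functions in $C_c^\infty(B_{2R})$ are dense in $\mathcal X$, and $\Pi$ has finite rank. So there is a linear map $\Psi:\Pi\mathcal X\to C_c^\infty(B_{2R})$ with $\Pi(\Psi\xi|_{B_R})=\xi$. For $\xi\in\Pi\mathcal X$ with $|\xi|\le1$ we take the data
\[
f(0)=f_0,\qquad V(0)=L_0^\beta\Psi\xi .
\]
Then $\cE(0)\le CL_0^{2(\beta-\eta)}$, so $\inf\sigma_0/m>0$ for small $T$. Lemma \ref{lem_loc} provides a maximal regular solution. Put $\zeta_\xi(s):=L^{-\beta}\Pi V(s)$, so that $\zeta_\xi(0)=\xi$.

\medskip
\noindent$\bullet$ \emph{The solution exists and satisfies \eqref{boot} as long as $|\zeta_\xi|\le2$.} Suppose that \eqref{boot} and $|\zeta_\xi|\le2$ hold on $[0,s]$. Duhamel's formula gives
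\[
L^{-\beta}V(s)=e^{\beta s}\cT(s)\Psi\xi+\int_0^se^{\beta(s-s')}\cT(s-s')\,(L^{-\beta}N)(s')\,ds',
\]
and $\|L^{-\beta}N\|_{\mathcal X}\le CL_0^{2\eta-\beta}$ by Lemma \ref{lem_gas}. By Lemma \ref{lem_semi}, $(1-\Pi)L^{-\beta}V$ is bounded, and hence $\|V\|_{\mathcal X}\le CL^\beta$. Since $\int_0^TL^{p-r}dt=L_0^p/p$ for $p>0$, Lemmas \ref{lem_gas} and \ref{lem_kin} yield
\[
\cE\le CL_0^{2(\beta-\eta)}\le\e_0^2/2,\qquad\cF\le K_0
\]
for small $T$. This improves \eqref{boot}. The claim follows by continuity and Lemma \ref{lem_loc}.

\medskip
\noindent$\bullet$ \emph{Choice of $\xi$.} We have $\zeta_\xi'=\mathsf A\zeta_\xi+O(L_0^{2\eta-\beta})$. For small $T$ it follows that
\begin{equation}\label{out}
\frac d{ds}|\zeta_\xi|^2>0\quad\text{while }1\le|\zeta_\xi|\le2 .
\end{equation}
We claim that $|\zeta_\xi(s)|<1$ for all $s\ge0$, for some $\xi$. This is trivial if $\Pi=0$. Otherwise, suppose that for every $\xi$ there is a first time $s(\xi)<\infty$ at which $|\zeta_\xi|=1$.

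Fix $\xi$, and take $s_1>s(\xi)$ with $|\zeta_\xi|\le3/2$ on $[0,s_1]$. As long as $s\le s_1$ and $|\zeta_{\xi'}|\le2$, the solutions for $\xi$ and $\xi'$ both satisfy \eqref{boot}. Their difference is then bounded in $H^k(B_R)$, and it is $O(|\xi-\xi'|)$ in $L^2(B_R)$ by Lemma \ref{lem_loc}. By interpolation it is small in $\mathcal X$. Hence, for $\xi'$ near $\xi$, the function $\zeta_{\xi'}$ exists on $[0,s_1]$ and is uniformly close to $\zeta_\xi$. By \eqref{out}, $s(\cdot)$ is continuous. Thus $\xi\mapsto\zeta_\xi(s(\xi))$ is a continuous retraction of the closed unit ball onto its boundary. This contradicts Brouwer's theorem.

\medskip
\noindent$\bullet$ \emph{Conclusion.} For this $\xi$, the solution exists on $[0,T)$ and satisfies \eqref{boot}. On $B_{\e/2}$ we have $Z_a=\bar Z$ and $\La=L\jb y$, so (ii) follows from \eqref{ptw}.

For small $T$, $Y(0)$ is supported in $B_{2RL_0}\subset B_{\e/2}$, where $|Y(0)|\le CL_0^{1-r+\beta}\le|x|^{1-r}$. With \eqref{P2}, this gives $|Z(0)|\le C|x|^{1-r}$ on $B_\e$, with $C$ independent of $\e$ and $T$. Hence $\rho_0+\rho_0|u_0|^2+\rho_0^\gamma\le C|x|^{-\gamma q}$ there, which proves (i).

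In case {\bf(B1)}, (iii) follows from \eqref{coef}. In case {\bf(B2)}, on $[0,T']$ the functions $\rho$, $\mu$, $\lambda$, $u$, $\nabla u$ decay exponentially in $x$, and $f$ decays exponentially in $(x,v)$. \qed

\subsection{Proof of Theorem \ref{thm2}}
We follow a pressureless flow which maps $\R^d$ into a bounded set at time $T$. In its Lagrangian coordinates, the solution stays regular up to that time. The letters $X,F,y,\nu,\mathsf W$ are given new meanings in this subsection.

\medskip
\noindent$\bullet$ \emph{Coordinates.} Choose smooth $G_0,G_1$ on $[0,\infty)$ with positive derivatives and $G_i(s)=s$ for $s\le R$, such that
\[
G_0(s)=R+1-s^{-1/6},\qquad G_1(s)=s^{1/6}\qquad\text{for large }s.
\]
Let $g_i(y)=G_i(|y|)y/|y|$. For $T\le1/4$ and $\tau=T-t>0$ put
\[
X(y,t):=(1-\tau)g_0(y)+\tau g_1(y),\qquad u_b:=\pa_tX=g_0-g_1,\qquad F:=\nabla_yX .
\]
The map $X(\cdot,t)$ is a diffeomorphism of $\R^d$ and is the identity on $B_R$. We use $y$ as the variable, so that $\nabla_x=F^{-1}\nabla_y$. The matrix $F$ is symmetric. Its radial eigenvalue is $(1-\tau)G_0'+\tau G_1'$ and its tangential eigenvalue is $((1-\tau)G_0+\tau G_1)/|y|$. Each lies between $c\jb y^{-7/6}$ and $C$, and its $y$-derivatives are bounded by multiples of itself. Consequently, uniformly in $t$ and $T$,
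\begin{equation}\label{Fb}
|F|\le C,\qquad|\nabla_y^jF^{-1}|\le C_j\jb y^{7/6},\qquad|\nabla_y^j\nabla_xu_b|\le C_j\min\{\jb y^{1/3},\tau^{-1}\}.
\end{equation}
For the last bound, note that $\nabla_xu_b=F^{-1}\pa_tF$ and that $G_1'/G_0'=s^{1/3}$ for large $s$.

Let $\varrho>0$ be smooth, equal to $\rho_*$ on $B_R$ and to $e^{-|y|}$ for large $|y|$. Put $\rho_b=\varrho/\det F$, and seek $\rho=\rho_be^\phi$ and $u=u_b+w$. At fixed $y$ we have $\pa_tu_b=0$ and $\pa_t\log\rho_b=-\nabla_x\cdot u_b$. The gas equations become
\begin{equation}\label{lag}
\begin{aligned}
&\pa_t\phi+w\cdot\nabla_x(\phi+\log\rho_b)+\nabla_x\cdot w=0,\\
&\pa_tw+w\cdot\nabla_xw+w\cdot\nabla_xu_b=\cP u+\mathbb K\nabla_x(\phi+\log\rho_b)-\rho^{-1}\textstyle\int Df\,dv,
\end{aligned}
\end{equation}
where $\mathbb K=2\mu'(\rho)\mathbb T(u)+(\lambda'(\rho)\nabla_x\cdot u-\gamma\rho^{\gamma-1})\mathbb I$. Initially we take $\phi=0$, and $w\in C_c^\infty$ equal to $u_*$ on $B_R$. While $f$ is supported over $B_R$, the kinetic equation is unchanged.

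\medskip
\noindent$\bullet$ \emph{Energy estimate.} Let $\nu=\rho_b^{\delta_0-1}$ and $\mathsf W=\exp((\delta_0-1)(\frac32-t)\jb y)$. Define
\[
\mathsf e_j=\mathsf W\sum_{|a|\le j}\big(|\pa_y^aw|^2+\nu|\pa_y^a\phi|^2\big),\qquad\cN_j=\int\mathsf e_j\,dy+\|f\|_{H^j}^2,\qquad\cD_j=\frac{\delta_0-1}2\int\jb y\mathsf e_j\,dy,
\]
and $\cH_j=\sum_{|a|\le j}\int\mathsf W\nu|\nabla_x\pa_y^aw|^2dy$. The functions $\nu$, $(\mathsf W\nu)^{-1}$ and $\mathsf W\nu^2$ are all $O(e^{-c|y|})$.

Let $j\ge k:=d+8$ and assume $\cN_{\max\{k,j-1\}}\le K$. By Sobolev's inequality, the derivatives of $(\phi,w)$ of order at most $j/2+1$ are $O(e^{-c|y|})$. In particular $a_1\simeq\nu$. Since $\delta_0\le\gamma$, we also have $|\mathbb K|\le C\nu\jb y^{1/3}$. For a time depending only on the bound for $\cN_k$, the support of $f$ stays in a fixed compact subset of $B_R\times\R^d$. So the drag terms and the kinetic equation contribute at most $C(1+\cN_j)$ to $d\cN_j/dt$.

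Apply $\pa_y^a$, $|a|\le j$, to \eqref{lag}, and pair the equations with $\mathsf W\nu\pa_y^a\phi$ and $\mathsf W\pa_y^aw$. In each product produced by Leibniz' rule, at most one derivative of $(\phi,w)$ has order above $j/2+1$. Let $\mathsf p$ stand for any function of polynomial growth, so that $\nu^{1/2}\mathsf p$ is bounded. The terms are of the following kinds.
\begin{enumerate}
\item The top-order transport terms are integrated by parts. Their coefficients then decay exponentially, and they give $C\cN_j$.
\item The term $\cP\pa_y^aw$ gives at most $-c\cH_j+C\cN_j$. This is \eqref{gard} in the variable $x$, with the weight $\mathsf W/\det F$ and $\varpi=\mathsf p$.
\item The other terms with $j+1$ derivatives of $w$ are $\nabla_x\cdot\pa_y^aw$ in the first equation, and terms with coefficient $\nu\mathsf p$ in the second. Since $|F|\le C$, they give $C(\cH_j\cN_j)^{1/2}$.
\item The term $\mathbb K\nabla_x\pa_y^a\phi$ is integrated by parts. It gives $C\cH_j^{1/2}(\int\jb y^{2/3}\mathsf e_j)^{1/2}+C\cN_j$.
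\item Derivatives of order at most $j$ of $w$ in the first equation have coefficient $\mathsf p$. Those of $\phi$ in the second have coefficient $\nu\mathsf p$. Both give $\int\nu^{1/2}\mathsf p\,\mathsf e_j\le C\cN_j$.
\item Derivatives of order at most $j$ of $\phi$ in the first equation, and of $w$ in the second, have coefficient $O(\jb y^{1/3})$ by \eqref{Fb}. The same bound holds for $\pa_t\log\nu$. They give $C\int\jb y^{1/3}\mathsf e_j$.
\item What remains is a source of size $\nu\mathsf p$ in the second equation. It gives $C\cN_j^{1/2}$.
\end{enumerate}
The derivative $\pa_t\mathsf W$ contributes $-2\cD_j$. Since $\jb y^{2/3}\le\epsilon\jb y+C_\epsilon$, we obtain
\[
\frac d{dt}\cN_j+\cD_j\le C(1+\cN_j),
\]
with $C$ independent of $T$.

\medskip
\noindent$\bullet$ \emph{Existence.} Given $(f^n,\phi^n,w^n)$, define the next iterate as follows. Solve the second equation of \eqref{lag} for $w^{n+1}$, taking $\phi$, $\rho$, the drag term and the first factor of $w\cdot\nabla_xw$ from step $n$. For $t\le T_1<T$, this is a linear degenerate parabolic system whose coefficients have bounded derivatives, by \eqref{Fb}. It is solved by adding $\epsilon\Delta_y$ and letting $\epsilon\to0$. Next solve
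\[
\pa_t\phi^{n+1}+w^n\cdot\nabla_x(\phi^{n+1}+\log\rho_b)+\nabla_x\cdot w^{n+1}=0,
\]
and the Vlasov equation with the force of step $n$, by characteristics.

The list above applies to this scheme. The integral $\int\jb y^{2/3}\mathsf e_j$ in (4) now belongs to step $n$, and any fixed multiple of it is at most $\frac12\cD_j^n+C\cN_j^n$. Hence the iterates satisfy inequality \eqref{iter} of the Appendix. The equations for differences of iterates contain only terms of the kinds (1)--(6), with $j=0$, and drag terms. So the differences satisfy \eqref{iter} with $j=0$ and without the constant term. The argument following \eqref{iter} gives a smooth solution with bounded $\cN_k$ on $[0,\min\{T,t_*\})$, where $t_*>0$ is independent of $T$. We take $T\le t_*$.

\medskip
\noindent$\bullet$ \emph{Conclusion.} For $t\le T'<T$ and large $|x|$ we have $|x|\simeq|y|^{1/6}$. Thus $\rho$ and its derivatives are $O(e^{-c|x|^6})$, and $\nabla_xu$ is bounded. This proves (i) and (ii). Fix $|x|>R+1$ and write $x=X(y(t),t)$. Then $\tau G_1(|y|)\ge|x|-R-1$, so $|y(t)|\to\infty$ as $t\to T$. Therefore $\rho(x,t)\to0$ and
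\[
\tau u(x,t)=g_0(y)-x+\tau w\to(R+1)\frac x{|x|}-x .
\]
This proves (iii). \qed

\subsection{Proof of Corollary \ref{cor}}
The formulas for $q_*$ give $q_*<\gamma q_*<2$. They also show that $q_*\le1$ exactly when $\sqrt\alpha\ge\sqrt2-1$, that is, when $\gamma\ge7-4\sqrt2$. So in (a) and (b), every profile with $q<q_*$ has $\gamma q<3$ and $\theta q<1$. Case (b) now follows from {\bf(E1)}. As $q\to q_*$,
\[
1+\frac{r-2}q=1+\alpha-\frac1q\longrightarrow1+\alpha-\frac1{q_*}=\delta_*(\gamma),
\]
so (a) follows from {\bf(E2)}. In (c), the profile of {\bf(E3)} has $r>2$ and $\gamma q=4(r-1)<8$. \qed

\section{Further extensions}\label{sec_ext}
\subsection{Isentropic compressible Navier-Stokes equations}
Both theorems allow $f_0=0$. Corollary \ref{cor}(a) then recovers the existence of implosions proved in \cite{CGSS,CLZ}, and adds two features: the gas is prescribed outside a small ball, and the viscosity need not be a power law.

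Corollary \ref{cor}(c) gives implosion for the viscous Saint-Venant system, $\gamma=2$, $\mu=\rho$, $\lambda=0$, in dimension eight. The solution may have finite mass, or a density bounded away from zero. So \eqref{BD} and $2\mu+d\lambda>0$ do not prevent implosion in all dimensions.

Theorem \ref{thm2} shows that for $1<\delta\le\gamma$, blow-up does not require the initial vacuum region assumed in \cite{LPZ}, provided that velocities of linear growth are admitted.

\subsection{Periodic domains}
Theorem \ref{thm1} also holds on a flat torus whose periods exceed $6$. There $\rho_*>0$ and $u_*$ are arbitrary smooth functions, and $f_0\ge0$ is smooth with compact support in $v$. Indeed, $\psi$ is constant outside $B_3$, so all the weights are defined on the torus. The proof for case {\bf(B1)} then applies without change.

\appendix
\section{Local existence and continuous dependence}
We use the notation of the proof of Theorem \ref{thm1}, with $T$ fixed. Put
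\[
\cN_j=\sum_{i\le j}\int m^{-2}|\nabla^iY|^2+\sum_{|a|+|b|\le j}\int w_*|f_{ab}|_0^2,\qquad\cD_j=\sum_{|a|+|b|\le j}\int w_*|f_{ab}|_1^2 .
\]
On $[0,T_1]$ with $T_1<T$ we have $\La\simeq1$, and so $\cN_k\simeq\cE+\cF$. We call a solution, or a datum, \emph{regular} if $f\ge0$, $\sigma>0$, and $\sup_xm/\sigma$ and all the $\cN_j$ are locally bounded in time.

Since $\nabla_v\cdot(v\jb v^{i-1/2}M^2)\ge c\jb v^{i+1}M^2$, integration by parts gives
\begin{equation}\label{poin}
|g|_{i+1}\le C_i|\nabla_vg|_i\qquad(i\ge0).
\end{equation}
So a regular solution has finite norms with any additional polynomial weight in $v$. This justifies the computations of Section \ref{sec_pf}. Together with the equations, it also shows that $\cE$ and $\cF$ are continuous in time.

\begin{lemma}\label{lem_loc}
Regular data generate a unique maximal regular solution. It continues as long as $t<T$ and $\cN_k+\sup_xm/\sigma$ stays bounded. If this quantity is at most $K$ on $[0,T_1]$ for two solutions, then their difference satisfies $\cN_0(t)\le C(K,T_1)\cN_0(0)$ there.
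\end{lemma}
\begin{proof}
We start at $t=0$; the proof is the same from any time below $T_1$. Let $f^0=0$ and $Y^0=Y(0)$. With the given data, solve
\begin{align*}
&\pa_tY^{n+1}+\cB(Z^n,Y^{n+1})+\cB(Y^{n+1},Z_a)=\cR+\big(0,\cV(\rho^n,u^{n+1})+\cG^n\big),\\
&\pa_tf^{n+1}+v\cdot\nabla_xf^{n+1}+\nabla_v\cdot(D^nf^{n+1})+Q^-(f^{n+1},f^n)=Q^+(f^n,f^n).
\end{align*}
In the unknown $Y^{n+1}/m$, the first system is linear and its coefficients have bounded derivatives. We solve it by adding $\epsilon\Delta$ and letting $\epsilon\to0$. The second equation is solved by characteristics, which gives $f^{n+1}\ge0$. Its energy estimates are justified by first cutting off the datum and the source to compact support.

Repeat the estimates of Lemmas \ref{lem_kin} and \ref{lem_gas} with $\La\simeq1$, using the plain symmetric energy estimate for $\cB$. By Lemma \ref{lem_Q}, the collision terms contribute at most $\frac12\cD_j^n+C\cD_j^{n+1}+C\cN_j^n$. The derivative $\pa_tM$ absorbs any multiple of $\cD_j^{n+1}$, because $C\jb v\le|\dot\ell|\jb v^{3/2}+C'$. For $j\ge k$ we find
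\begin{equation}\label{iter}
\frac d{dt}\cN_j^{n+1}+\cD_j^{n+1}\le C_j\big(1+\cN_j^n+\cN_j^{n+1}\big)+\frac12\cD_j^n .
\end{equation}
The scheme is linear in the new iterate, so $C_k$ depends only on bounds for $\cN_k^n$ and $m/\sigma^n$. For $j>k$, all factors but one in each product have order at most $j/2+1$. These are bounded in $L^\infty_x$ in terms of $\cN_{j-1}$, by Sobolev's inequality and \eqref{poin}. So $C_j$ depends in addition only on bounds for $\cN_{j-1}^n$ and $\cN_{j-1}^{n+1}$.

Differences of consecutive iterates satisfy \eqref{iter} with $j=0$, without the term $1$, and with a constant depending only on the bounds at level $k$. The one new point is that $\cV$ contains the gradient of the difference of the densities. We integrate that term by parts and absorb it with \eqref{gard}.

Take $K\ge4(\cN_k+\sup m/\sigma)(0)$. Suppose that $\cN_k^n(t)+\int_0^t\cD_k^n\le K$ and $m/\sigma^n\le K$ on $[0,t_*]$. Gronwall's inequality gives
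\[
\cN_k^{n+1}(t)+\int_0^t\cD_k^{n+1}\le e^{C_kt_*}\Big(\frac{3K}4+C_k(1+K)t_*\Big)\le K
\]
if $t_*=t_*(K)$ is small. Since $|\pa_t\sigma^{n+1}|\le C_Km$, the lower bound for $\sigma$ propagates as well.

For $j>k$, multiply \eqref{iter} by $e^{-3C_jt}$ and set $\mathsf I_n=\int_0^{t_*}e^{-3C_jt}(2C_j\cN_j^n+\cD_j^n)\,dt$. Then
\[
\max\Big\{\sup_{t\le t_*}e^{-3C_jt}\cN_j^{n+1},\ \mathsf I_{n+1}\Big\}\le\cN_j(0)+1+\frac12\mathsf I_n .
\]
By induction on $j$, each $\cN_j^n$ is bounded uniformly in $n$ on the same interval $[0,t_*]$. For differences, the same computation gives $\mathsf I_{n+1}\le\frac12\mathsf I_n$. Hence the iterates converge, and the limit is a regular solution. As $t_*$ depends only on $K$ and $T_1$, the continuation criterion follows. The difference estimate, applied to two solutions, gives uniqueness and the last assertion.
\end{proof}

\end{document}
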